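\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{An isoperimetric inequality for large gap probabilities\\ of the sine process at every $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_\beta(B)$ be the probability that the $\mathrm{Sine}_\beta$ process has no point in a Borel set $B$. For long intervals it is described by Dyson's asymptotic formula. We prove that for every $\beta>0$ and all sufficiently large $t$,
$$
\min_{|B|=t}G_\beta(B)=G_\beta([0,t]).
$$
Hence Dyson's formula, with its constant term, gives the smallest gap probability among all sets of a given large measure. We also prove the inequality for the circular $\beta$-ensemble, uniformly in the number of points, and show that there the arcs are the only minimizers.
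\end{abstract}

\section{Introduction}

The bulk scaling limit of the Gaussian and circular $\beta$-ensembles is the $\mathrm{Sine}_\beta$ process \cite{KS,VV1,VV3}, which we normalize to have density one. Denote by $G_\beta(B)$ the probability that it has no point in the Borel set $B\subset\R$. For an interval and $\beta=1,2,4$ this probability is expressed by Fredholm determinants. If $K^\pm_\alpha$ are the operators on $L^2[0,\alpha]$ with the kernels $\frac{\sin(x-y)}{\pi(x-y)}\pm\frac{\sin(x+y)}{\pi(x+y)}$, then, for instance,
$$
G_1([0,t])=\det(I-K^+_{\pi t/2}).
$$

The behavior for long intervals was predicted by Dyson \cite{D}. Valk\'o and Vir\'ag \cite{VV2} proved that for each $\beta>0$, as $t\to\infty$,
\begin{equation}\label{dyson}
\log G_\beta([0,t])=-\frac{\beta\pi^2t^2}{16}+\frac{(\beta-2)\pi t}{4}
+\frac14\Big(\frac\beta2+\frac2\beta-3\Big)\log t+c_\beta+o(1).
\end{equation}
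The constant $c_2$ was established by Krasovsky \cite{Kr} and Ehrhardt \cite{E1}, and $c_1,c_4$ by Ehrhardt \cite{E2}. Recently Liu and Zhang \cite{LZ} evaluated $c_\beta$ for all $\beta$.

Much less is known for other sets. For $\beta=2$ there are asymptotic formulas for the dilates of a fixed finite union of intervals \cite{W,DIZ,FK}. They do not cover sets whose number of components is unbounded. The basic question about general sets is how small $G_\beta(B)$ can be when the measure $|B|$ is prescribed. We answer it for large $|B|$: for every $\beta>0$ there is a number $t_\beta$ such that
\begin{equation}\label{main}
G_\beta(B)\ \ge\ G_\beta([0,t])\qquad\text{for all Borel sets $B$ with }|B|=t\ge t_\beta .
\end{equation}
There is no error term. Consequently the right hand side of (\ref{dyson}) is also the expansion of $\min_{|B|=t}\log G_\beta(B)$. We obtain (\ref{main}) from Theorem \ref{t.circle}, which concerns the circular ensemble with $n$ points and includes the cases of equality. For $\beta=2$ that theorem is a lower bound for Toeplitz determinants.

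Two earlier results are close in spirit. Beurling showed that an arc has the least logarithmic capacity among the closed subsets of the circle of given length (see \cite[Ch.~2]{Ah}). This corresponds to the leading term in the logarithm of the gap probability. Abreu and Speckbacher \cite{AS} proved the conjecture of Donoho and Stark that an interval maximizes the largest eigenvalue of the sine kernel on $L^2(B)$ when $|B|$ is given. This concerns one factor of the determinant $G_2(B)$. Since $B$ may differ from an interval by an arbitrarily small set, (\ref{main}) does not follow from a comparison of asymptotic expansions.

We should also say what is not proved. The number $t_\beta$ comes from a compactness argument and is not explicit. We expect (\ref{main}) to hold for all $t>0$, but for $t<t_\beta$ we prove it only for unions of two intervals. Uniqueness of the minimizer is proved only on the circle.

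The paper is arranged as follows. Section \ref{s2} introduces the variational problem and its Lagrange multiplier, which we call the pressure, and explains the plan. Section \ref{s3} contains identities and bounds for the pressure. In Section \ref{s4} we pass to the limit on the scale $t$, and in Section \ref{s5} we prove (\ref{main}).

\section{Basic notation and the variational problem}\label{s2}

Fix $\beta>0$. The letters $C,c$ denote positive constants which do not depend on $n$, $t$ or the weight. For $n\ge2$ let $\T=\R/n\Z$, which we often identify with $[-n/2,n/2)$. Put
$$
\sigma(z)=\frac n\pi\Big|\sin\frac{\pi z}{n}\Big|,\qquad
\kappa(z)=\frac\pi n\cot\frac{\pi z}n=\lim_{N\to\infty}\sum_{|k|\le N}\frac1{z-kn}.
$$
The circular $\beta$-ensemble is the probability measure $\P$ on $\T^n$ with density proportional to $\prod_{i<j}\sigma(x_i-x_j)^\beta$. Its conditional law given $x_1=x$ is denoted by $\P^x$. For a function $v$ on $\T$ let
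$$
J(z)=\sum_j\kappa(z-x_j),\qquad L_v=\sum_{i<j}\big(v(x_i)-v(x_j)\big)\kappa(x_i-x_j).
$$
If $y=\Im z>0$, then
\begin{equation}\label{imJ}
-\Im J(z)=\sum_{j}\sum_{k\in\Z}\frac{y}{|z-x_j-kn|^2}\ \ge\ y\sum_j|\kappa'(z-x_j)|.
\end{equation}
From $(\cot a-\cot b)\cot(b-a)=1+\cot a\cot b$ and $\kappa'=-\kappa^2-\pi^2/n^2$ we get
\begin{equation}\label{alg}
2L_v=J(z)^2+\pi^2+J'(z)\qquad\text{if }v(x)=\kappa(z-x).
\end{equation}

A \emph{weight of mass} $t\in(0,n)$ is a measurable function $w:\T\to[0,1]$ with $\int(1-w)=t$. We identify weights which agree almost everywhere. If $1-w$ is the characteristic function of an arc, $w$ is called an \emph{arc weight}. Define
$$
D(w)=\E\prod_{j\ge1}w(x_j),\qquad q(x)=\frac1{D(w)}\,\E^x\prod_{j\ge2}w(x_j).
$$
Thus $D(1-\chi_B)$ is the gap probability of $B$. Let $\P_w$ and $\P^x_w$ be the probability measures proportional to $\prod_{j\ge1}w(x_j)\,\P$ and $\prod_{j\ge2}w(x_j)\,\P^x$. Under $\P_w$ the points have intensity $wq$, and $\P_w^x$ is the conditional law given $x_1=x$. The function $q$ is positive. Because $\sigma^\beta$ is absolutely continuous, so is $q$, and
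\begin{equation}\label{qprime}
q'(x)=\beta q(x)\,\E_w^x\sum_{j\ge2}\kappa(x-x_j)\qquad\text{a.e.}
\end{equation}

We call $w$ \emph{balanced with pressure} $p>0$ if there is an absolutely continuous function $r$ on $\T$ which takes the value $p$ somewhere and satisfies
\begin{equation}\label{bal}
r=wq+p(1-w),\qquad r'=wq'\qquad\text{a.e.}
\end{equation}
Let $s(t)$ be the supremum of $-\log D(w)$ over the weights of mass $t$, and let $s_0(t)$ be the value of $-\log D$ at an arc weight of mass $t$. Put $s(0)=s_0(0)=0$. A weight at which the supremum is attained is called a \emph{minimizer}.

\begin{proposition}\label{p.var}
The functions $s$ and $s_0$ are locally Lipschitz on $[0,n)$, and minimizers exist for every mass.
\begin{itemize}
\item[(i)] An arc weight of mass $t$ is balanced with pressure $s_0'(t)$.
\item[(ii)] For every minimizer $w$ of mass $t$ there is a number $p$ in the range of $q$ such that
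\begin{equation}\label{EL}
w=1\ \text{a.e. on }\{q<p\},\qquad w=0\ \text{a.e. on }\{q>p\}.
\end{equation}
The weight is balanced with pressure $p$ and $r=\min(q,p)$. If $s$ is differentiable at $t$, then $p=s'(t)$.
\end{itemize}
\end{proposition}

\begin{proof}
The weights of mass $t$ form a weak-$*$ compact set on which $D$ is positive and sequentially continuous. This gives existence. The Lipschitz property follows from $|D(w)-D(\tilde w)|\le\|w-\tilde w\|_1$. For fixed $n$ we also have
\begin{equation}\label{first}
D(\tilde w)=D(w)\Big(1+\int q\,(\tilde w-w)\Big)+O(\|\tilde w-w\|_1^2).
\end{equation}
For an arc weight, $q$ has the same value $p$ at both endpoints by symmetry, and $s_0'(t)=p$ by (\ref{first}). Take $r=p$ on the arc and $r=q$ elsewhere.

By (\ref{first}), a minimizer $w$ also minimizes $\int q\tilde w$ over the convex set of weights $\tilde w$ of mass $t$. This implies (\ref{EL}). Since $q'=0$ a.e. on $\{q=p\}$, the function $\min(q,p)$ satisfies (\ref{bal}).

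Let $\varepsilon>0$. The set $\{q>p-\varepsilon,\ w>0\}$ has positive measure. Indeed, either $q\ge p$ everywhere, or the open set $\{p-\varepsilon<q<p\}$ is not empty. Decreasing $w$ on this set gives $s(t+h)\ge s(t)+(p-\varepsilon)h+O(h^2)$ for small $h>0$. In the same way, increasing $w$ on $\{q<p+\varepsilon,\ w<1\}$ gives $s(t-h)\ge s(t)-(p+\varepsilon)h+O(h^2)$. The last assertion follows.
\end{proof}

We can now describe the proof. Put
$$
p_*=\beta\pi^2/8 .
$$
The pressure of a long arc is asymptotically $p_*t$. We will show that a minimizer whose pressure is nearly as large must be exactly an arc weight. As long as $s(t)>s_0(t)$, the difference $s-s_0$ therefore decreases at a rate proportional to $t$, and so it has to reach zero. The idea of differentiating an isoperimetric profile along minimizers is borrowed from geometry \cite{BP}.

\section{Formulas and bounds for the pressure}\label{s3}

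We first need a Gaussian tail bound for $J$. The proof is the loop equation argument of Bourgade, Mody and Pain \cite{BMP} (see also \cite{Jo,BSZ}). We include it because the bound is needed under $\P^x$.

\begin{proposition}\label{p.local}
Let $\tilde\P$ have density at most $e^H$ with respect to $\P$ or to some $\P^x$. If $0<y=\Im z\le n$, then for all $\lambda>0$ and $k\ge1$,
\begin{equation}\label{tail}
\tilde\P\big(y|J(z)+i\pi|>\lambda\big)\le2e^{H-c\lambda^2},\qquad
\tilde\E\,|J(z)+i\pi|^k\le C_k\frac{(1+H)^{k/2}}{y^k}.
\end{equation}
\end{proposition}

\begin{proof}
The second bound follows from the first. Since $\P$ is a mixture of the measures $\P^x$, it suffices to prove the first for $\tilde\P=\P^x$ and $H=0$.

Let $v=\kappa(z-\cdot)$, $Q=J(z)^2+\pi^2$ and $F=Q^{k-1}\overline Q{}^{\,k}$, where $k$ is a positive integer. Integration by parts in $x_2,\dots,x_n$ gives
$$
\E^x\Big[\Big(\beta L_v+\sum_{i\ge2}v'(x_i)\Big)F\Big]=-\E^x\sum_{i\ge2}\big(v(x_i)-v(x_1)\big)\partial_iF .
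$$
We have $|v|\le C/y$, and $\sum_i|v'(x_i)|\le|J|/y$ by (\ref{imJ}). Using (\ref{alg}) we obtain
$$
\E^x|Q|^{2k}\le\frac Cy\,\E^x|J||Q|^{2k-1}+\frac{Ck}{y^2}\,\E^x|J|^2|Q|^{2k-2}.
$$
Let $X=\|Q\|_{2k}$. Since $\|J\|_{2k}^2\le X+\pi^2$, H\"older's inequality leads to $X^2\le Ck(X+1)/y^2$. Hence $X\le C(\sqrt k/y+k/y^2)$.

Because $\Im J<0$, we have $|J-i\pi|\ge\max(\pi,|J+i\pi|)$, and thus $|J+i\pi|\le\min(|Q|/\pi,|Q|^{1/2})$. It follows that $\|J+i\pi\|_{2k}\le C\sqrt k/y$ for all $k$, which gives the tail bound.
\end{proof}

For $a\in\T$ and $\ell\le n/8$, let $S(a,\ell)$ be the sum of $1/(x_j-x_i)$ over all pairs with $x_i<a<x_j\le x_i+\ell$.

\begin{proposition}\label{p.force}
Let $w$ be balanced with pressure $p$. For bounded measurable $v$ and for $\Im z>0$,
\begin{gather}
\beta\,\E_wL_v=\int vr',\label{force}\\
\E_w\Big[\frac\beta2\big(J(z)^2+\pi^2\big)+\Big(\frac\beta2-1\Big)J'(z)\Big]=p\int\kappa'(z-x)(1-w(x))\,dx.\label{loop}
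\end{gather}
Moreover, for $a\in\T$ and $1\le\ell\le n/8$,
\begin{equation}\label{cut}
r(a)+\frac\beta2\,\E_wS(a,\ell)\le C\ell\big(1+\E_w|J(a+i\ell)|^2\big)+\frac p{2\ell}\int_{a-\ell}^{a+\ell}(1-w).
\end{equation}
\end{proposition}

\begin{proof}
Multiply (\ref{qprime}) by $vw$, integrate and symmetrize. This gives (\ref{force}). For $v=\kappa(z-\cdot)$ the right hand side equals $-\int v'r$, so that (\ref{loop}) follows from (\ref{alg}) and (\ref{bal}).

To prove (\ref{cut}), take $a=0$ and $v(x)=\frac12\operatorname{sgn}(x)(1-|x|/\ell)_+$. Then (\ref{force}) reads
\begin{equation}\label{saw}
r(0)+\beta\,\E_wL_v=\frac1{2\ell}\int_{-\ell}^{\ell}\big(wq+p(1-w)\big).
\end{equation}
Let $M=|J(i\ell)|$. By (\ref{imJ}) we have $\sum_j\ell/(\ell^2+x_j^2)\le M$. In particular $[-2\ell,2\ell]$ contains at most $5\ell M$ points, and $\int_{-\ell}^\ell wq\le5\ell\,\E_wM$.

The function $v-\frac12\operatorname{sgn}$ has Lipschitz constant $1/(2\ell)$. Also $0\le x\kappa(x)\le1$ for $|x|\le4\ell$, and $x\kappa(x)\ge1/2$ for $|x|\le\ell$. Therefore the pairs within $[-2\ell,2\ell]$ contribute at least $\frac12S(0,\ell)-C\ell M^2$ to $L_v$.

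The remaining pairs contribute $\sum_{|x_i|\le\ell}v(x_i)\sum_{|x_j|>2\ell}\kappa(x_i-x_j)$. In this sum, $|\kappa(x_i-x_j)-\kappa(i\ell-x_j)|\le C\ell/x_j^2$. Moreover $|\kappa(i\ell-x_j)|\le C/\ell$ for all $j$. The inner sum thus differs from $J(i\ell)$ by at most $CM$. Altogether $L_v\ge\frac12S(0,\ell)-C\ell M^2$, and (\ref{cut}) follows from (\ref{saw}).
\end{proof}

\begin{proposition}\label{p.crude}
Let $1\le t\le n/8$. Then $s_0(t)\le s(t)\le Ct^2$. Minimizers and arc weights of mass $t$ have pressure at most $Ct$.
\end{proposition}

\begin{proof}
Let $w$ be a minimizer or an arc weight of mass $\tau\le t$. Apply (\ref{cut}) with $\ell=t$ at a point where $r=p$, and (\ref{tail}) with $H=s(\tau)$. The last term in (\ref{cut}) is at most $p/2$, so that
$$
p\le C\big(t+s(\tau)/t\big).
$$
Hence $s'\le C(t+s/t)$ a.e. on $[0,t]$. Gronwall's inequality gives $s(t)\le Ct^2$, and the bound for $p$ follows.
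\end{proof}

\section{The limit on the scale of the gap}\label{s4}

We now consider sequences of weights with $t\to\infty$ and $n/t\to\infty$. The index of the sequence is suppressed. After passing to a subsequence we may assume that
\begin{equation}\label{g}
1-w(tx)\to g(x)\quad\text{weak-$*$ on bounded intervals of }\R .
\end{equation}
Then $0\le g\le1$ and $\int g\le1$. Introduce
$$
\mu_t=\frac1t\sum_j\sum_{k\in\Z}\delta_{(x_j+kn)/t},\qquad m_t(z)=J(tz),\qquad
V_t(z)=\frac1t\sum_j\log\frac{\sigma(tz-x_j)}{\sigma(ti-x_j)}.
$$
The function $-m_t$ is a Herglotz function with measure $\mu_t$, and $V_t(z)=\Re\int_i^zm_t$. In particular $V_t(x+iy)$ increases with $y\ge0$.

We write $\mathcal P_yu$ for the Poisson extension of $u$ at height $y$. The limiting objects for an interval are
$$
U_0(z)=\pi\Re\sqrt{\tfrac14-z^2},\qquad m_0(z)=\frac{-\pi z}{\sqrt{\frac14-z^2}},\qquad
d\mu_0=\frac{|x|\,\chi_{\{|x|>1/2\}}}{\sqrt{x^2-\frac14}}\,dx .
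$$
The restriction of $U_0$ to $\R$ is $\theta(x)=\pi(\frac14-x^2)_+^{1/2}$.

\begin{proposition}\label{p.limit}
Assume (\ref{g}). Let $\tilde\P$ be $\P_w$ or $\P_w^x$, where $x$ may vary along the sequence, and suppose that its density with respect to $\P$ or $\P^x$, respectively, is at most $e^{Ct^2}$.
\begin{itemize}
\item[(i)] Along a subsequence, $m_t$ converges in law, locally uniformly in the upper half-plane, to
\begin{equation}\label{m}
m(z)=-i\pi-\frac i\pi\int\frac{u(x)}{(z-x)^2}\,dx .
\end{equation}
Almost surely the random function $u$ is bounded, vanishes a.e. outside $\{g=1\}$, and satisfies $0\le u\le\mathcal P_yu+\pi y$ for all $y>0$. For each $z$, all moments of $m_t(z)$ stay bounded.
\item[(ii)] Suppose that $g=\chi_{[-1/2,1/2]}$ and that for each $\varepsilon>0$ we eventually have $w=0$ on $\{|x|\le(\frac12-\varepsilon)t\}$. Then $u=\theta$. Thus $m_t\to m_0$ and $\mu_t\to\mu_0$ in probability.
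\end{itemize}
\end{proposition}

\begin{proof}
The moment bounds follow from (\ref{tail}). They imply tightness, since Herglotz functions bounded at $i$ form a normal family. By Skorokhod's theorem we may assume that $m_t\to m$ almost surely, along a subsequence with $\sum1/t<\infty$. Note that $m_t$ determines the configuration. The first bound in (\ref{tail}) shows that almost surely
\begin{equation}\label{bloch}
|m(z)+i\pi|\le C/\Im z\qquad\text{for all }\Im z>0 .
\end{equation}
Hence $-m$ is a Herglotz function without linear term. Its measure $\mu$ is the vague limit of $\mu_t$. By (\ref{bloch}), the support of $\mu$ is unbounded in both directions.

The function $V(z)=\Re\int_i^zm$ extends to a subharmonic function in the plane with $V(\bar z)=V(z)$. Locally it is the logarithmic potential of $\mu$ plus a harmonic function, and $V(x+iy)\downarrow V(x)$ as $y\downarrow0$. For a bounded interval $K$ and $0<y\le1$,
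$$
0\le\int_K\big(V_t(x+iy)-V_t(x)\big)dx=\int_0^y\!\!\int_K|\Im m_t(x+i\eta)|\,dx\,d\eta\le C_K\,y\,|m_t(i)|.
$$
The same holds for $V$. Therefore $V_t\to V$ in $L^1(K)$.

The next step is to move a single point. Call an index $j$ free unless $\tilde\P=\P_w^x$ and $j=1$. Moving $x_j$ to $\xi$ multiplies the density of $\P$ by
$$
R_j(\xi)=\prod_{k\ne j}\Big(\frac{\sigma(\xi-x_k)}{\sigma(x_j-x_k)}\Big)^\beta .
$$
For free $j$, exchanging the variables $x_j$ and $\xi$ gives
$$
\tilde\E\Big[\chi_{tK}(x_j)\int_{tK}wR_j\Big]=\tilde\P(x_j\in tK)\int_{tK}w .
$$
The sum of these numbers over all free $j$ is $O(t^2)$. By Markov's inequality and the Borel--Cantelli lemma, almost surely, for each $K=[-k,k]$ with $k\in\mathbb N$, we eventually have
\begin{equation}\label{jump}
\int_{tK}wR_j\le t^3\qquad\text{for all free $j$ with }x_j\in tK .
\end{equation}
On the other hand, $\sigma(x_j-x_k)\le\sigma(x_j+ity-x_k)$ and $\sigma(ity)\ge ty$. If $x$ and $x_j/t$ lie in $K$, this yields
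\begin{equation}\label{R}
\frac1{\beta t}\log R_j(tx)\ge V_t(x)-V_t(x_j/t+iy)-\frac1t\log\frac{|K|}y .
\end{equation}

Let $a\in\operatorname{supp}\mu$, and choose free indices with $x_j/t\to a$. Let $A$ be a bounded Borel set with $\int_A(1-g)>0$. Apply Jensen's inequality to (\ref{jump}), using the probability measure proportional to $\chi_A(x)w(tx)\,dx$, and insert (\ref{R}). In the limit we get
$$
\int_A(1-g)V\le V(a+iy)\int_A(1-g).
$$
Let $y\to0$ and put $\gamma=\inf_{\operatorname{supp}\mu}V$. It follows that $\gamma>-\infty$ and that $V\le\gamma$ a.e. on $\{g<1\}$.

Every component of $\R\setminus\operatorname{supp}\mu$ is a bounded interval on whose closure $V$ is continuous and concave. Hence $V\ge\gamma$ on $\R$. The function $U=V-\gamma$ is thus nonnegative, and its restriction $u$ to $\R$ vanishes a.e. outside $\{g=1\}$. We have $U(\cdot+iy)\to u$ in $L^1_{\rm loc}$ as $y\to0$, and $U(iy)/y\to\pi$ as $y\to\infty$ by (\ref{bloch}). The representation of nonnegative harmonic functions gives
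$$
U(x+iy)=\pi y+\mathcal P_yu(x).
$$
In particular $u\le\mathcal P_yu+\pi y$. By (\ref{bloch}) we also have $u(\xi)\le U(\xi+i)\le U(x+i)+C|x-\xi|$. Since $|\{g=1\}|\le1$, we conclude that
$$
U(x+i)=\pi+\frac1\pi\int_{\{g=1\}}\frac{u(\xi)\,d\xi}{1+(x-\xi)^2}\le\pi+\frac{U(x+i)+C}\pi .
$$
So $u$ is bounded. Formula (\ref{m}) is the identity $m=\partial_xU-i\partial_yU$.

Under the assumptions of (ii), $\mu$ has no mass in $(-\frac12,\frac12)$. Then $U-U_0$ is bounded and harmonic off the two real rays $|x|\ge\frac12$. It tends to zero at every point of these rays other than $\pm\frac12$. By the extended maximum principle, $U=U_0$.
\end{proof}

The following is a form of the Saint-Venant inequality for the half-Laplacian $\Lambda=(-d^2/dx^2)^{1/2}$. The argument is the standard one.

\begin{proposition}\label{p.SV}
Let $u$ be bounded, let $a=|\{u>0\}|<\infty$, and assume $0\le u\le\mathcal P_yu+\pi y$ for all $y>0$. Then $\int u\le\pi^2a^2/8$. If $a=1$, equality holds only for translates of $\theta$.
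\end{proposition}

\begin{proof}
We may assume $a>0$. Write $\|u\|^2=\frac1{2\pi}\int|\xi||\hat u(\xi)|^2d\xi$. Letting $y\to0$ in $y^{-1}\int u(u-\mathcal P_yu)\le\pi\int u$ gives $\|u\|^2\le\pi\int u$.

Let $u^*$ be the symmetric decreasing rearrangement of $u$. With the heat kernel $h_\tau$,
$$
\|u\|^2=c\int_0^\infty\Big(\int u^2-\int u\,(h_\tau*u)\Big)\tau^{-3/2}d\tau .
$$
Riesz's inequality and its strict form \cite[Thms.~3.7, 3.9]{LL} state that $\int u\,(h_\tau*u)\le\int u^*(h_\tau*u^*)$, with equality only if $u$ is a translate of $u^*$. So $\|u^*\|\le\|u\|$, with the same condition for equality.

The function $\theta_a(x)=a\theta(x/a)$ satisfies $\Lambda\theta_a=\pi$ on $(-a/2,a/2)$. Hence $\|\theta_a\|^2=\pi\int\theta_a$, and
$$
\pi\int u=\int u^*\Lambda\theta_a\le\|u^*\|\,\|\theta_a\|\le\pi\Big(\int u\int\theta_a\Big)^{1/2}.
$$
Therefore $\int u\le\int\theta_a=\pi^2a^2/8$. Equality forces $u^*=\theta_a$ and $\|u\|=\|u^*\|$.
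\end{proof}

By Proposition \ref{p.crude}, we can apply Proposition \ref{p.limit} to $\P_w$ for any sequence of minimizers or arc weights, and $p/t$ is then bounded.

\begin{proposition}\label{p.pressure}
Consider such a sequence, with limits $g$ and $u$ and with $p/t\to\bar p$.
\begin{itemize}
\item[(i)] We have $\bar p\int g=\beta\,\E\int u\le p_*(\int g)^2$. For arc weights, $\bar p=p_*$.
\item[(ii)] If $r(0)=p$ along the sequence and $g$ vanishes a.e. near $0$, then $\bar p=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Use (\ref{loop}) at the point $tz$. The term with $J'$ is $O(1/t)$ by (\ref{imJ}). The kernel $t^2\kappa'(t(z-x))$ converges locally uniformly to $-(z-x)^{-2}$, and it is $O((1+x^2)^{-1})$ for $|x|\le n/(2t)$. Therefore
$$
\frac\beta2\,\E\big(m(z)^2+\pi^2\big)=-\bar p\int\frac{g(x)}{(z-x)^2}\,dx .
$$
Multiply by $z^2$ and let $z=iy$ with $y\to\infty$. By (\ref{m}) and Proposition \ref{p.SV}, $z^2(m^2+\pi^2)$ converges boundedly to $-2\int u$. This proves the identity in (i). The inequality follows from Proposition \ref{p.SV}, because $|\{u>0\}|\le\int g$. For arcs, which we may center at $0$, we have $\int g=1$ and $u=\theta$. So $\bar p=p_*$.

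In case (ii), $u$ vanishes on a fixed neighborhood of $0$. By (\ref{m}), $|m(i\delta)|$ is bounded by a deterministic constant for all $\delta>0$. Inequality (\ref{cut}) with $a=0$ and $\ell=\delta t$ then gives $\bar p=O(\delta)$ for all small $\delta$.
\end{proof}

\section{Proof of the inequality}\label{s5}

The next proposition turns the information on the scale $t$ into an exact statement. Its last step says that points lying just inside the end of a long gap are pushed toward the middle, so that they cannot be in equilibrium.

\begin{proposition}\label{p.rigid}
Consider a sequence of minimizers with $t\to\infty$, $n/t\to\infty$ and $\liminf p/t\ge p_*$. All but finitely many of them are arc weights.
\end{proposition}

\begin{proof}
It is enough to find arc weights in every subsequence, so we pass to subsequences freely. Rotate the circle so that $r(0)=p$. Proposition \ref{p.pressure}(ii) shows that $\int g>0$. Part (i) then forces $\int g=1$ and, almost surely, equality in Proposition \ref{p.SV} with $a=1$. Hence $u$ is a translate of $\theta$, and $g$ is the characteristic function of its support. After a further rotation,
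$$
g=\chi_{[-1/2,1/2]},\qquad m_t\to m_0\ \text{ in probability under }\P_w .
$$

\emph{Step 1: for each $\varepsilon>0$, eventually $q<p$ and $w=1$ on $\{|x|\ge(\frac12+\varepsilon)t\}$.}
Otherwise $r=p$ at some point of this set, along a subsequence. Take that point as the origin. The function $1-w$ has mass $o(t)$ outside the original interval $[-t/2,t/2]$. So the new limit $g$ vanishes near $0$, contrary to Proposition \ref{p.pressure}(ii).

\emph{Step 2: if $\xi_t\to\xi\in[-1,1]$, then}
\begin{equation}\label{qlow}
\liminf\,t^{-1}\log q(t\xi_t)\ge\beta\theta(\xi).
\end{equation}
Inequality (\ref{cut}) with $\ell=t$ gives $\E_wS(a,t)\le Ct$ for all $a$. Let $N$ be the number of points in an arc of length $ht$, where $h\le1$. If we integrate $S(a,t)$ over this arc, each pair of its points contributes $1$. Thus $\E_wN(N-1)\le Cht^2$. By (\ref{EL}) we have $wq\le p\le Ct$, so that $\E_wN\le Cht^2$ as well. It follows that $\E_w\mu_t(K)\le C\sqrt{|K|}$ for all intervals $K$ with $|K|\le1$.

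A dyadic decomposition of the Poisson kernel now gives $\E_w|\Im m_t(x+i\eta)|\le C\eta^{-1/2}$ for $0<\eta\le1$. Here the part of $\mu_t$ at distance more than $1$ from $x$ contributes at most $2\eta|m_t(x+i)|$. Integration in $\eta$ yields, uniformly in $x$,
$$
\E_w|V_t(x+iy)-V_t(x)|\le C\sqrt y,\qquad0<y\le1 .
$$
In the upper half-plane, $V_t\to U_0-U_0(i)$ locally uniformly in probability. Therefore also $V_t(\xi_t)\to\theta(\xi)-U_0(i)$ in probability.

The definition of $q$ shows that
$$
q(t\xi_t)\int_t^{2t}w=\E_w\sum_{j:\,x_j\in[t,2t]}R_j(t\xi_t).
$$
With probability tending to one the sum is not empty. By (\ref{R}), each of its terms satisfies
$$
\frac1{\beta t}\log R_j(t\xi_t)\ge\theta(\xi)-\max_{1\le x\le2}U_0(x+iy)-o(1),
$$
where the error does not depend on $j$ and tends to zero in probability. The maximum tends to zero with $y$. This proves (\ref{qlow}).

As $p\le Ct$, we conclude from (\ref{qlow}) and (\ref{EL}) that for each $\varepsilon>0$, eventually
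\begin{equation}\label{inside}
w=0\ \text{and}\ r=p\ \text{ on }\{|x|\le(\tfrac12-\varepsilon)t\},\qquad q\ge e^{-t}\ \text{ on }\{|x|\le t\}.
\end{equation}

\emph{Step 3: the ends of the gap.}
Let $W=[0.49t,0.51t]$, and let $N(W)$ be the number of points in $W$. Take any sequence of points $x\in W$. The density of $\P_w^x$ with respect to $\P^x$ is at most $1/(D(w)q(x))\le e^{Ct^2}$. By (\ref{inside}), Proposition \ref{p.limit}(ii) applies to $\P_w^x$.

Under this measure there are no points in $(-0.49t,0.49t)$. So $m_t$ is analytic in the disk $|z-\frac14|<\frac15$ and is bounded there by $C|m_t(i)|$. Also $N(W)/t\le C|m_t(i)|$. Vitali's theorem and uniform integrability give
$$
\E_w^xJ(t/4)\to m_0(\tfrac14)=-\frac\pi{\sqrt3},\qquad
\frac1t\,\E_w^xN(W)\to\mu_0([0.49,0.51])=\sqrt{0.0101}.
$$
The sequence of points $x$ was arbitrary. Hence we eventually have
\begin{equation}\label{push}
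\E_w^x\Big[J(t/4)+\frac{N(W)}{0.24\,t}\Big]\le-1\qquad\text{for all }x\in W .
\end{equation}

Let $x,b\in W$ with $x<b$. If $x_j\notin(0,b)$, the function $\kappa(\cdot-x_j)$ decreases on $(0,b)$, so that $\kappa(x-x_j)\le\kappa(t/4-x_j)$. If $x_j\in(0,b)$, then $x_j\in W$ and $-\kappa(t/4-x_j)\le1/(0.24\,t)$. Consequently
$$
\sum_{x_j\notin(0,b)}\kappa(x-x_j)\le J(t/4)+\frac{N(W)}{0.24\,t}.
$$
Apply (\ref{force}) with $v=\chi_{(0,b)}$. Using (\ref{inside}) and (\ref{push}), we find
$$
r(b)-p=\beta\int_0^bw(x)q(x)\,\E_w^x\sum_{x_j\notin(0,b)}\kappa(x-x_j)\,dx\le-\beta\int_0^bwq .
$$
Let $b_+$ be the largest $b\in W$ with $\int_0^bw=0$. For $b_+<b\le0.51t$ we obtain $r(b)<p$, that is, $q(b)<p$. Together with Step 1 this shows that $w=0$ on $(0,b_+)$ and $w=1$ on $(b_+,n/2)$. The same argument applies to the left of $0$. So $w$ is an arc weight.
\end{proof}

\begin{theorem}\label{t.circle}
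For every $\beta>0$ there is a number $t_\beta$ with the following property. If $t_\beta\le t\le n/t_\beta$, then every weight $w$ of mass $t$ satisfies
$$
D(w)\ge D(1-\chi_{[0,t]}),
$$
with equality only if $w$ is an arc weight.
\end{theorem}

\begin{proof}
By Propositions \ref{p.rigid} and \ref{p.pressure}(i), there are $\delta>0$ and $T\ge8$, depending only on $\beta$, such that for $T\le t\le n/T$:
\begin{itemize}
\item[(a)] a minimizer with $p\ge(p_*-2\delta)t$ is an arc weight;
\item[(b)] $s_0'(t)\ge(p_*-\delta)t$.
\end{itemize}
Indeed, if (a) failed for every $\delta$ and $T$, we would get a sequence contradicting Proposition \ref{p.rigid}. Once $\delta$ is fixed, (b) holds for large $T$.

The function $d=s-s_0$ is nonnegative and locally Lipschitz. By Proposition \ref{p.var}, (a) and (b), we have $d'(t)\le-\delta t$ at almost every $t\in[T,n/T]$ where $d(t)>0$. Also $d(T)\le CT^2$. Define $T_1$ by $\delta(T_1^2-T^2)/2=CT^2$. Then $d=0$ on $[T_1,n/T]$, which is the asserted inequality.

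For $T_1<t<n/T$, the function $s=s_0$ is differentiable at $t$. Every minimizer of mass $t$ therefore has pressure $s_0'(t)$, and it is an arc weight by (a) and (b). Any $t_\beta>T_1$ has the required property.
\end{proof}

For two arcs no restriction on $t$ is needed.

\begin{proposition}\label{p.two}
If $B\subset\T$ is a union of two arcs and $|B|=t<n$, then $D(1-\chi_B)\ge D(1-\chi_{[0,t]})$.
\end{proposition}

\begin{proof}
We may assume $B=[0,a]\cup[a+h,t+h]$ with $0\le a\le t$ and $t+h<n$. Let $Z_k(a)$ be the probability that $B$ is empty and $(a,a+h)$ contains exactly $k$ points. It is a constant times the integral of $\prod_{i<j}\sigma(x_j-x_i)^\beta$ over
$$
a<x_1<\dots<x_k<a+h,\qquad t+h<x_{k+1}<\dots<x_n<n .
$$
The integrand is log-concave, and these conditions define a convex set in $(a,x_1,\dots,x_n)$. Marginals of log-concave functions are log-concave \cite{Pr}, so $Z_k$ is log-concave. The reflection $x\mapsto t+h-x$ shows that $Z_k(0)=Z_k(t)$. Hence $Z_k(a)\ge Z_k(0)$, and it remains to sum over $k$.
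\end{proof}

We can now return to the line.

\begin{theorem}\label{t.line}
Let $\beta>0$, and let $B\subset\R$ be a Borel set of finite measure $t$. If $t\ge t_\beta$, or if $B$ is a union of two intervals, then $G_\beta(B)\ge G_\beta([0,t])$. In particular, as $t\to\infty$,
$$
\min_{|B|=t}\log G_\beta(B)=-\frac{\beta\pi^2t^2}{16}+\frac{(\beta-2)\pi t}{4}
+\frac14\Big(\frac\beta2+\frac2\beta-3\Big)\log t+c_\beta+o(1),
$$
where $c_\beta$ is the constant in (\ref{dyson}).
\end{theorem}

\begin{proof}
As $n\to\infty$, the point process $\{x_j\}\subset[-n/2,n/2)$ under $\P$ converges in law to $\mathrm{Sine}_\beta$ \cite{KS,VV3}. If $B$ is a finite union of bounded intervals, it follows that $D(1-\chi_B)\to G_\beta(B)$. For such sets the inequality is a consequence of Theorem \ref{t.circle} or Proposition \ref{p.two}.

Since the process has density one, $|G_\beta(B)-G_\beta(B')|\le|B\triangle B'|$. Every Borel set of measure $t$ can be approximated in this sense by finite unions of intervals of measure $t$. This proves the inequality in general, and the expansion follows from (\ref{dyson}).
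\end{proof}

\end{document}
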